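# Quasinormal Modes and Late-Time Tails of Charged Brane World Black Holes: Summing the Kaluza-Klein Tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the response of a charged Randall-Sundrum black hole to a massless bulk scalar sourced on the brane, including all Kaluza-Klein modes. Until the first echo from the second brane, the signal is exactly independent of the thickness of the bulk. We prove that the propagator governing this signal continues analytically across the real frequency axis, away from zero, for every multipole $L$ and all subextremal charges. The mass thresholds and long-lived modes of the individual Kaluza-Klein fields therefore leave no singularity there. Instead, the four-dimensional quasinormal frequencies acquire logarithmic branch points, which at large $L$ modify the ringdown by an explicit $1/t$ term. The whole tower contributes a non-oscillating tail $t^{-2L-5}$, whose coefficient we find in closed form.

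## 1 Introduction

The quasinormal modes (QNMs) of a black hole govern its ringdown, which is followed by the power-law tail of Price [1, 2]. In the Randall-Sundrum (RS) models [3], a massless bulk field appears on the brane as a tower of massive Kaluza-Klein (KK) fields, so both stages may carry information about the bulk.

Abbasvandi, Soleimani, Wan Abdullah and Radiman [4] studied this question for the charged brane black hole of Chamblin, Reall, Shinkai and Shiromizu [5]. They applied the third order WKB formula [6] to one KK level and reported frequencies depending on the charges and on the bulk thickness. Malik [7] has since reached sixteenth order for a massive scalar on the tidally charged black hole. A field of fixed mass has arbitrarily long-lived modes [8] and an oscillating $t^{-5/6}$ tail [9]. Seahra, Clarkson and Maartens [10] superposed the lowest KK levels of the black string numerically and proposed these oscillations as a signature of the extra dimension.

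A source on the brane, however, excites every level. The complete sum has been studied for flat branes [11, 12]. For black holes, a recent survey of gravitational signals anticipates branch cuts and power-law tails from the KK continuum, and notes that neither the exponent nor the amplitude has been derived [13, §8.8].

In this paper we carry out the sum for the scalar problem of [4], with proofs. We obtain a spectral gap (Theorem 1), the bulk correction to the ringdown (Theorem 2), and the exact exponent and amplitude of the KK tail (Theorem 3). The main step is to rotate the KK mass into the complex plane, as in the classical treatment of Sommerfeld integrals. A related conversion of quasinormal poles into cuts, by integration over a loop momentum, appears in [14].

Section 2 sets up the wave equation and the KK sum. Section 3 treats the modes and the tail, and Section 4 discusses the results.

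## 2 Charged Brane World Black Hole

We use the background of [4], with $G_4=1$:
$$
ds^2=e^{-2\kappa y}\Big(-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2\Big)+dy^2,\qquad 0\le y\le\chi, \tag{2.1}
$$
$$
f=1-\frac{2M}{r}+\frac{Q^2+\zeta}{r^2}+\frac{l_p^2Q^4}{20r^6}. \tag{2.2}
$$
Here $Q$ and $\zeta$ are the electromagnetic and tidal charges, and $\chi$ is the thickness of the bulk. We assume $M>0$ and a nondegenerate outer horizon, $f'(r_+)=2\kappa_+>0$. For $Q=\zeta=0$, (2.1) is the exact black string [10]. Otherwise it is the fixed model geometry adopted in [4].

Put $v=1/r$. The function $-df/dv$ is concave and is positive at $v=0$ and $v=1/r_+$. Hence $f$ increases from $0$ to $1$ outside the horizon. For $U=f/r^2$, the polynomial $v^{-1}dU/dv$ has at most two positive zeros, counted with multiplicity, by Descartes' rule. It has opposite signs at $0$ and $1/r_+$. Thus $U$ has a single critical point $r_0>r_+$, a nondegenerate maximum. With the tortoise coordinate $dx=dr/f$, set
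$$
f_0=f(r_0),\qquad \Omega_0^2=U(r_0),\qquad \Lambda^2=-\frac{U_{xx}(r_0)}{2\Omega_0^2}.
$$

Near the horizon, $f$ and $U$ are power series in $e^{2\kappa_+x}$. At infinity, $x=r+2M\log r+O(1)$. Both functions are therefore holomorphic in a region $|\mathrm{Im}\,x|\le\theta_0(1+|\mathrm{Re}\,x|)$. They decay exponentially on the left, while $f-1=O(1/x)$ and $U=O(1/x^2)$ on the right. These estimates may be differentiated.

Write the massless field as $\Phi=r^{-1}\psi(t,x,y)Y_L^m$. With a source on the brane it satisfies
$$
(\partial_t^2+H+fB)\psi=F(t,x)\,\delta(y), \tag{2.3}
$$
$$
H=-\partial_x^2+V,\qquad V=f\Big(\frac{L(L+1)}{r^2}+\frac{f'}{r}\Big)>0,\qquad B=-e^{2\kappa y}\partial_y\,e^{-4\kappa y}\partial_y .
$$
The operator $B$ acts on $L^2(e^{-2\kappa y}dy)$ with Neumann conditions. We take $F$ real, smooth and compactly supported in $t\ge0$, and we study the retarded signal $u(t,x)=\psi(t,x,0)$. A compact interval $\mathcal I$ contains the $x$-support of $F$ and the observer.

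**Proposition 1.** *For $t<T_\chi=2(e^{\kappa\chi}-1)/\kappa$, the signal $u$ equals the signal for $\chi=\infty$.*

*Proof.* In the coordinate $z=(e^{\kappa y}-1)/\kappa$, the principal part of (2.3) is $\partial_t^2-\partial_x^2-f\partial_z^2$. Since $f<1$, signals travel in $z$ with speed below one. The solution for $\chi=\infty$ thus vanishes near the second brane, at $z=T_\chi/2$, until time $T_\chi/2$. The difference of the two solutions is produced there, and needs a further time $T_\chi/2$ to reach $z=0$. ∎

From now on $\chi=\infty$. By Proposition 1, every statement about $u$ holds for finite $\chi$ when $t<T_\chi$, with constants independent of $\chi$.

Let $\rho$ be the spectral measure of $B$ at $y=0$, and let $s$ denote the squared KK mass. The decaying solution of $(B+a^2)g=0$ is $g=e^{2\kappa y}K_2(ae^{\kappa y}/\kappa)$, so
$$
\int\frac{d\rho(s)}{s+a^2}=-\frac{g(0)}{g'(0)}=\frac{2\kappa}{a^2}+\frac{K_0(a/\kappa)}{aK_1(a/\kappa)}.
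$$
The jump across $a^2<0$ gives the usual RS measure [3]:
$$
d\rho=2\kappa\,\delta_0+\varpi(s)\,ds,\qquad 
\varpi(s)=\frac{2\kappa}{\pi^2s\,H_1^{(1)}(\sqrt s/\kappa)\,H_1^{(2)}(\sqrt s/\kappa)}. \tag{2.4}
$$
Since $K_1$ has no zeros in $|\arg z|<\pi$ [15, §10.42], $\varpi$ is holomorphic for $|\arg s|<\pi$. In closed subsectors,
$$
\varpi=\frac1{2\kappa}+O(|s\log s|)\quad(s\to0),\qquad \varpi=O(|s|^{-1/2})\quad(s\to\infty). \tag{2.5}
$$

Let $\hat F=\int e^{i\omega t}F\,dt$ and $R(\omega,s)=(H+sf-\omega^2)^{-1}$. Expanding (2.3) in the spectrum of $B$ gives
$$
u=\frac1{2\pi}\int_{\mathrm{Im}\,\omega=1}e^{-i\omega t}\,\mathcal G\hat F\,d\omega,\qquad 
\mathcal G(\omega)=2\kappa R(\omega,0)+\int_0^\infty\varpi(s)R(\omega,s)\,ds. \tag{2.6}
$$
The first term of $\mathcal G$ contributes $2\kappa u_0$, where $u_0$ is the four-dimensional massless signal. Kernels are measured by $\|R\|=\sup_{x\in\mathcal I}\int_{\mathcal I}|R(x,x')|\,dx'$. Since $\mathcal G(-\bar\omega)=\overline{\mathcal G(\omega)}$, it suffices to treat $\mathrm{Re}\,\omega\ge0$.

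## 3 Quasinormal modes

### 3.1 Boundary conditions and WKB estimates

The radial equation is
$$
\psi_{xx}=q\psi,\qquad q=V+sf-\omega^2. \tag{3.1}
$$
The ingoing solution $\psi_H$ is $e^{-i\omega x}$ times a power series in $e^{2\kappa_+x}$ with constant term one. It is holomorphic in $(\omega,s)$ except at $\omega=-in\kappa_+$, $n\ge1$. The outgoing solution $\psi_\infty$ decays along rays on which $\mathrm{Im}(kx)\to+\infty$, where $k=\sqrt{\omega^2-s}$ is continued from $\mathrm{Im}\,k>0$. It is holomorphic for $k\ne0$. Then
$$
R(x,x')=\frac{\psi_H(x_<)\psi_\infty(x_>)}{D},\qquad D(\omega,s)=\psi_\infty\partial_x\psi_H-\psi_H\partial_x\psi_\infty,
$$
and the QNMs of squared mass $s$ are the zeros of $D$.

For $0<\alpha<\pi$, define the ray $\ell_\alpha=e^{-i\alpha}[0,\infty)$ and the sector $S_\alpha=\{|\arg\omega|<\alpha/2\}$. For $s\in\ell_\alpha$ and $\omega$ in a closed subsector, we have $|k|^2\asymp|\omega|^2+|s|$, and $|\arg k|$ stays below $\pi/2$ by a fixed margin. In particular, the threshold $k=0$ is never met.

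**Lemma 1.** *$D\neq0$ in each of the following cases:*

- *$\mathrm{Re}\,\omega>0$, $\mathrm{Im}\,\omega>0$ and $\mathrm{Im}\,s\le0$;*
- *$\omega\ge0$, $s\in\ell_\alpha$ and $(\omega,s)\ne(0,0)$;*
- *$\omega=0$ and $s>0$.*

*Proof.* A mode satisfies $\int(|\psi_x|^2+q|\psi|^2)\,dx=[\bar\psi\psi_x]_{-\infty}^{\infty}$. In the first case the right side vanishes while $\mathrm{Im}\,q<0$. In the second case, the imaginary part of the left side is at most $0$, and that of the right side is $\omega(|\psi(-\infty)|^2+|\psi(\infty)|^2)\ge0$. At least one of them is nonzero. In the third case the right side vanishes while $q>0$. ∎

We use the WKB theorem with error bounds [16, Ch. 6, Theorem 11.1]. Suppose $q\neq0$ on a path, and let $S=\int\sqrt q\,dx$. Suppose that $\mathrm{Re}\,S$ never decreases by more than a fixed constant along the path, and that
$$
\mathcal V=\int\big(|q'|^2|q|^{-5/2}+|q''||q|^{-3/2}\big)|dx|
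$$
is small. Then there are solutions $q^{-1/4}e^{\pm S}(1+O(\mathcal V))$, with the corresponding formulas for their derivatives. The theorem in [16] assumes that $\mathrm{Re}\,S$ is monotone. A bounded decrease only multiplies the Volterra kernel in its proof by a constant.

If the path joins the directions in which $\psi_H$ and $\psi_\infty$ decay, these two solutions are $\psi_H$ and $\psi_\infty$ up to factors. In that case $D\ne0$.

**Lemma 2.** *Fix $\alpha$ and $\gamma>0$, and put $\nu=L+\frac12$.*

*(a) Let $\omega$ lie in a compact set avoiding the points $-in\kappa_+$, $n\geq1$. For large $|s|$ with $|\arg s|\le\alpha$, we have $D\neq0$ and $\|R\|\le C/|s|$.*

*(b) For large $\mathrm{Re}\,\omega$, $-\gamma\le\mathrm{Im}\,\omega\le1$ and $s\in\ell_\alpha$, we have $D\ne0$ and $\|R\|\le C|\omega|/(|\omega|^2+|s|)$.*

*(c) Fix $\delta,c_0>0$. If in (b) also $|s|\ge\delta|\omega|^2$ and $\mathrm{Re}\,\omega\ge c_0\nu$, then the size of $\mathrm{Re}\,\omega$ needed for $D\ne0$ is independent of $L$.*

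*Proof.* (a) Translate $x$ so that $f|s|=1$ at $x=0$, and let $|s|\to\infty$. As a regular singular equation in $e^{2\kappa_+x}$, (3.1) converges to Bessel's equation. Up to normalization, $\psi_H$ converges to
$$
I_{-i\omega/\kappa_+}\big(\kappa_+^{-1}e^{\frac i2\arg s}e^{\kappa_+x}\big).
$$
Now $I_\mu'(z)/I_\mu(z)\to1$ as $z\to\infty$ in $|\arg z|\le\alpha/2$. Fix a large $A$ and let $x_1$ be the point where $f|s|=A$. For large $|s|$, the ratio $\partial_x\psi_H/(\sqrt q\,\psi_H)$ is then close to one at $x_1$.

On $[x_1,\infty)$ we have $q=fs(1+O(1/A))$ and $\mathcal V=O(A^{-1/2})$. Hence $\psi_H$ is dominated by the growing WKB solution, so $D\ne0$. On $\mathcal I$,
$$
|R(x,x')|\le C|s|^{-1/2}e^{-c|s|^{1/2}|x-x'|}, \tag{3.2}
$$
which gives (a).

(b), (c) First let $|s|\ge\delta|\omega|^2$ and $\mathrm{Re}\,\omega\ge c_0\nu$. Then $|V|\le C|fs|$, with $C$ independent of $L$. Fix a small angle $\theta>0$, and define $x_1$ by $f(x_1)|s|=\delta_1|\omega|^2$ with $\delta_1$ sufficiently small. Use the ray $x_1-e^{i\theta}[0,\infty)$ followed by $[x_1,\infty)$.

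On the ray, $q=-\omega^2(1+O(\delta_1))$, so $\mathrm{Re}\,S$ increases towards $x_1$. On the half-line,
$$
-\mathrm{Im}\,q\ge f|s|\sin\alpha-2\gamma|\omega|\ge c\,|q|
$$
for large $\mathrm{Re}\,\omega$, so $\mathrm{Re}\,S$ increases there too. Since $\mathcal V=O(1/|\omega|)$, we obtain (c). For fixed $L$ we also obtain (3.2).

Now fix $L$ and let $|s|\le\delta|\omega|^2$ with $\delta\ll\theta$. Use $\mathcal I$, extended at both ends by rays parallel to $e^{i\theta}$. Everywhere on this path $q=-\omega^2(1+O(\delta))$, and $\mathcal V=O(1/|\omega|)$. On the rays $\mathrm{Re}\,S$ increases. On $\mathcal I$ we have $\mathrm{Im}\,q\le2\gamma|\omega|$, so $\mathrm{Re}\sqrt q\ge-C$. Thus $D\neq0$ and $|R|\le C/|\omega|$. ∎

### 3.2 Low frequencies

Put $p=-i\omega$ and $P=-ik$, so that $s=P^2-p^2$. The static ingoing solution, at $p=s=0$, is increasing and convex because $V>0$. It therefore grows like $r^{L+1}$. Let $h$ be this solution normalized by $h\sim r^{L+1}$.

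The next lemma extends the low-frequency expansion of [2] to two parameters.

**Lemma 3.** *Fix $C_1,\delta,\varepsilon>0$. For small $P\ne0$ with $|\arg P|\le\pi-\delta$ and $|p|\le C_1|P|$, we have $D\neq0$ and $R=R_{\rm reg}+R_{\rm sing}$. The part $R_{\rm reg}$ is holomorphic in $(p,s)$ near $(0,0)$, and*
$$
R_{\rm sing}=\Pi(p,P)+\beta_L\,h(x)h(x')\,(p^2+P^2)P^{2L}\log P+O(|P|^{2L+3-\varepsilon}),
\qquad \beta_L=\frac{2(-1)^LM}{[(2L+1)!!]^2}. \tag{3.3}
$$
*Here $\Pi$ is a polynomial in $(p,P)$ whose terms have degree $2L+1$ or $2L+2$.*

*Proof.* Set $\Psi=\sqrt f\,\psi$, $\varrho=r-M$ and $G=M(p^2+P^2)$. Since $r^2f=\varrho^2+O(1)$, equation (3.1) becomes
$$
\Psi_{\varrho\varrho}=\Big[\frac{L(L+1)}{\varrho^2}+P^2+\frac{2G}{\varrho}+E_0+p^2E_1+P^2E_2\Big]\Psi, \tag{3.4}
$$
where $E_0=O(\varrho^{-4})$ and $E_1,E_2=O(\varrho^{-2})$ depend only on $\varrho$.

*The Coulomb equation.* Dropping the $E_i$ leaves an equation with Frobenius solutions
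$$
Z^C=\varrho^{L+1}(1+\cdots),\qquad X^C=\varrho^{-L}(1+\cdots)+c_1Z^C\log\varrho .
$$
We choose $X^C$ without a $\varrho^{L+1}$ term in its non-logarithmic part. Both solutions are entire in $(P^2,G)$.

Let $\eta=G/P=O(|P|)$. The decaying solution is a multiple of $e^{-P\varrho}\varrho^{L+1}\mathsf U(L+1+\eta,2L+2,2P\varrho)$, where $\mathsf U$ is Kummer's function. By [15, (13.2.9)] it can be normalized as
$$
W=X^C+cZ^C,\qquad c=c_1\log P+P^{2L+1}C(\eta),
$$
with $C$ holomorphic near $0$ and
$$
c_1=\frac{(2P)^{2L+1}}{(2L)!\,(2L+1)!}\prod_{j=-L}^{L}(\eta+j)
=(2L+1)\beta_L(p^2+P^2)P^{2L}+O(|P|^{2L+4}). \tag{3.5}
$$
We match at $\varrho_*=|P|^{-1+\varepsilon_1}$, with $\varepsilon_1>0$ small. All estimates below also hold after applying $\varrho\,\partial_\varrho$.

*The outer region.* Take the ray from $\varrho_*$ in the direction $-\frac12\arg P$. At $\eta=0$, $W$ is $e^{-P\varrho}\varrho^{-L}$ times a Bessel polynomial in $P\varrho$, whose zeros lie in the open left half-plane. Hence, for small $P$, on the ray
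$$
|W|\asymp|\varrho|^{-L}(1+|P\varrho|)^{L-\mathrm{Re}\,\eta}\,|e^{-P\varrho}|.
$$
The Volterra equation for $\Psi_\infty/W$ has kernel $W(\varrho')^2\int_\varrho^{\varrho'}W^{-2}=O(\min(|\varrho'|,|P|^{-1}))$. Its integral against $|E_0+p^2E_1+P^2E_2|$ is $O(\varrho_*^{-2}+|P|^2|\log P|)=O(\varrho_*^{-2})$. Therefore
$$
\Psi_\infty=W+O(\varrho_*^{-L-2})\quad\text{at }\varrho_*. \tag{3.6}
$$

*The inner region.* Fix a large radius $\varrho_0$, and let $\mathcal A=\partial_\varrho^2-L(L+1)\varrho^{-2}-E_0$. Its homogeneous solutions behave as $\varrho^{-L}$ and $\varrho^{L+1}$. By variation of constants, a source $O(\varrho^n\log^N\varrho)$ admits a solution $O(\varrho^{n+2}\log^{N+1}\varrho)$. Here one integrates from infinity when the integral converges, and from $\varrho_0$ otherwise.

Split $X^C=\sum X_j^C$ by degree in $(p^2,P^2)$, so that $X_j^C=O(|P|^{2j}\varrho^{2j-L}\log\varrho)$. Starting from $X_{-1}=0$, we solve
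$$
\mathcal AX_j=(P^2+2G/\varrho+p^2E_1+P^2E_2)X_{j-1}.
$$
Inductively, $\mathcal A(X_j-X_j^C)=O(|P|^{2j}\varrho^{2j-L-4}\log^N\varrho)$. We may thus choose $X_j$ homogeneous of degree $j$ with
$$
X_j-X_j^C=O(|P|^{2j}\varrho^{2j-L-2}\log^N\varrho),
$$
where $N$ depends on $j$.

Let $X$ be the exact solution of (3.4) having the Cauchy data of $\sum_{j\le j_0}X_j$ at $\varrho_0$, where $j_0\ge L$. It is holomorphic in $(p^2,P^2)$. By Gronwall's inequality, the Cauchy kernel of (3.4) is $O(\varrho^{L+1}\varrho'^{-L})$ for $\varrho_0\le\varrho'\le\varrho\le\varrho_*$. So $X$ differs from the finite sum by $O(\varrho^{-L}|P\varrho|^{2j_0+2}\log^N\varrho)$.

Take $j_0$ so large that $|P\varrho_*|^{2j_0+2}\le\varrho_*^{-2}$, and construct $Z$ from $Z^C$ in the same way. Then at $\varrho_*$,
$$
X=X^C+O(\varrho_*^{-L-2}\log^N\varrho_*),\qquad Z=Z^C+O(\varrho_*^{L-1}\log^N\varrho_*). \tag{3.7}
$$

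*Matching.* The Wronskian $w=XZ_\varrho-X_\varrho Z$ is holomorphic and equals $2L+1$ at the origin of the parameters. Since $c=O(|P|^{2L+1})$, equations (3.6) and (3.7) give $\Psi_\infty=X+cZ+O(\varrho_*^{-L-2}\log^N\varrho_*)$ at $\varrho_*$. Taking Wronskians with $X$ and $Z$, and choosing $\varepsilon_1$ small, we get
$$
\Psi_\infty\propto X+\tilde cZ,\qquad \tilde c=c+O(|P|^{2L+3-\varepsilon}).
$$

Write $\Psi_H=a_1Z+a_2X$, with $a_1,a_2$ holomorphic in $(p,s)$. The growth of $h$ shows that $a_1(0,0)\ne0$. Hence $D\propto w(a_1-\tilde ca_2)\ne0$, and
$$
R=\frac{\psi_H(x_<)\,(X/\sqrt f)(x_>)}{wa_1}+\frac{\tilde c\,\psi_H(x)\psi_H(x')}{wa_1(a_1-\tilde ca_2)}.
$$
The first term is $R_{\rm reg}$. Expanding the second to degree $2L+2$ and using (3.5) gives (3.3). ∎

### 3.3 Singularities of the brane propagator

Let $\Sigma_\alpha$ be the set of $\omega\in S_\alpha$ for which $D(\omega,s)=0$ for some $s\in\ell_\alpha$.

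**Theorem 1.** *For every $L\geq0$ and $0<\alpha<\pi$, the formula*
$$
\mathcal G(\omega)=2\kappa R(\omega,0)+\int_{\ell_\alpha}\varpi(s)R(\omega,s)\,ds \tag{3.8}
$$
*defines a holomorphic function on $S_\alpha\setminus\Sigma_\alpha$, which agrees with (2.6) for $\mathrm{Im}\,\omega>0$.*

*(a) In each closed subsector and for each $\gamma>0$, the part of $\Sigma_\alpha$ with $\mathrm{Im}\,\omega\ge-\gamma$ is a compact subset of the open lower half-plane. Moreover, $\mathcal G$ is bounded as $\mathrm{Re}\,\omega\to\infty$ in $-\gamma\le\mathrm{Im}\,\omega\le1$.*

*(b) Let $\omega_b\in S_\alpha$ be a simple massless QNM, and let $\mathcal R_b$ be the residue of $R(\cdot,0)$ there. Suppose its mass derivative $\omega_b'=-\partial_sD/\partial_\omega D$ is nonzero. Then, for all but countably many $\alpha$, the function (3.8) has the following form in a slit neighbourhood of $\omega_b$:*
$$
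\mathcal G=\mathcal R_b\Big[\frac{2\kappa}{\omega-\omega_b}+\frac{\log(\omega-\omega_b)}{2\kappa\,\omega_b'}\Big]+O(1). \tag{3.9}
$$

*Proof.* By (2.5) and Lemma 2(a), the integrand is $O(|s|^{-3/2})$, locally uniformly in $\omega$. For $\omega$ in the open first quadrant, Lemma 1 allows us to rotate the contour in (2.6) onto $\ell_\alpha$. Lemma 2(a) also confines the zeros of $D$ to bounded $s$. So $\Sigma_\alpha$ is closed in $S_\alpha$, and (3.8) is holomorphic off it.

(a) By Lemma 1, $\Sigma_\alpha$ lies in the open lower half-plane. Lemma 2(b) excludes large $\mathrm{Re}\,\omega$, and together with (2.5) it bounds $\mathcal G$ there. It remains to exclude accumulation at $\omega=0$. Lemma 3 does this for small $s$, and Lemma 2(a) does it for large $s$. For intermediate $s$ it follows from $D(0,s)\neq0$ and compactness.

(b) The function $D(\omega_b,\cdot)$ has countably many zeros. For all but countably many $\alpha$, its only zero on $\ell_\alpha$ is therefore $s=0$. The singular part of the integral then comes from small $s$, where
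$$
R=\frac{\mathcal R_b(s)}{\omega-\omega_b(s)}+\text{holomorphic}.
$$
In the variable $\omega_b(s)$ this is a Cauchy integral. By (2.5), its density is Hölder continuous with endpoint value $\mathcal R_b/(2\kappa\omega_b')$. This gives (3.9). ∎

Thus $\mathcal G$ is analytic at every nonzero real frequency, although each $R(\cdot,s)$ has thresholds at $\pm\sqrt s$.

### 3.4 Ringdown

For large multipoles we can identify all singularities near the real axis, apart from low frequencies. Fix $0<c_0<\Omega_0$ and $\gamma>0$, with $\gamma/\Lambda-\frac12$ not an integer. Take $\alpha=\pi/4$ and define
$$
u_{\rm low}=\frac1\pi\,\mathrm{Re}\int e^{-i\omega t}\mathcal G\hat F\,d\omega,
$$
where the integral runs along the two segments $0\to c_0\nu\to c_0\nu-i\gamma$.

**Theorem 2.** *For all sufficiently large $L$, the set $\Sigma_\alpha\cap\{\mathrm{Re}\,\omega\ge c_0\nu,\ \mathrm{Im}\,\omega\ge-\gamma\}$ consists of disjoint descending arcs, one for each integer $b\ge0$ with $(b+\frac12)\Lambda<\gamma$. They start at simple massless QNMs $\omega_b$, and as $L\to\infty$,*
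$$
\omega_b=\nu\Omega_0-i(b+\tfrac12)\Lambda+o(1),\qquad \omega_b'=\frac{f_0}{2\nu\Omega_0}(1+o(1)). \tag{3.10}
$$
*Let $A_b=-i\mathcal R_b\hat F(\omega_b)$ be the four-dimensional amplitudes. For each such $L$, as $t\to\infty$,*
$$
u=u_{\rm low}+4\kappa\,\mathrm{Re}\sum_be^{-i\omega_bt}\Big[A_b\Big(1-\frac{i}{4\kappa^2\omega_b't}\Big)+O\Big(\frac{\log t}{t^2}\Big)\Big]+O(e^{-\gamma t}). \tag{3.11}
$$

The first formula in (3.10) is the known eikonal law [6, 17]. What (3.11) needs in addition is control of all complex masses on $\ell_\alpha$.

*Proof.* By Lemmas 1 and 2(c), we may assume $\mathrm{Im}\,\omega\le0$ and $|s|\le\delta|\omega|^2$, with $\delta$ as small as we wish. We have $V=\nu^2U+O(1)$. Use the line $x=x_0+\xi e^{i\theta}$, where $x_0=x(r_0)$.

Choose $\Xi$ so that $|U|\le c_0^2/10$ and $|\mathrm{Im}\,U|\le\theta c_0^2/10$ for $|\xi|\ge\Xi$ and all small $\theta$. This is possible because $U$ is real on the real axis and $U_x$ decays. Next fix $\theta$ so small that
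$$
\mathrm{Im}\,U\le-c\,\theta\xi^2\qquad(|\xi|\le\Xi),
$$
which is possible because $x_0$ is the only critical point and is a nondegenerate maximum. Finally take $\delta\ll\theta$.

For $|\xi|\ge\Xi$ and large $L$, we have $|q|\asymp|\omega|^2$ and $|\arg(-q)|\le\theta$. For $|\xi|\le\Xi$, write
$$
q=\nu^2(U-\Omega_0^2)+fs+\Delta+O(|\omega|),\qquad \Delta=\nu^2\Omega_0^2-\mathrm{Re}\,\omega^2 .
$$
The first two terms lie in a fixed closed sector of the open lower half-plane, and $\Delta$ is real. The sum of these three terms therefore has modulus comparable to
$$
m=\nu^2\xi^2+|s|+|\Delta|.
$$
Also $|\omega|\le C(\nu+|\Delta|^{1/2})$. Wherever $m\ge A\nu$ with $A$ large, it follows that $|q|\asymp m$ and $\arg q\in[-\pi-\theta,\theta]$.

In both regions $qe^{2i\theta}$ avoids the negative axis, so $\mathrm{Re}\,S$ increases along the line. On $|\xi|\le\Xi$, the integrand of $\mathcal V$ is $O(\nu^2m^{-3/2}+m^{-1/2})$. The part of the line with $m\ge A\nu$ thus contributes $O(1/A)+o(1)$ to $\mathcal V$. Consequently $D\ne0$ if $|s|+|\Delta|\ge A\nu$.

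In the remaining case, $\hat\omega=\omega-\nu\Omega_0$ and $\hat s=s/\nu$ are bounded. We let them range over bounded complex sets. With $\tau=\nu^{1/2}(x-x_0)$, equation (3.1) converges locally uniformly to Weber's equation
$$
\psi_{\tau\tau}=(-\Omega_0^2\Lambda^2\tau^2-2\Omega_0\hat\omega+f_0\hat s)\psi .
$$
The preceding estimates still apply on the two half-lines $|\tau|\ge\tau_0$, with $\mathcal V=O(\tau_0^{-2})+o(1)$.

Normalize $\psi_H$ and $\psi_\infty$ to one at $\tau=\mp\tau_0e^{i\theta}$, with $\tau_0$ large and fixed. Their derivatives there are bounded. By the WKB estimates, every limit decays along the corresponding half-line. Hence $\psi_H$ and $\psi_\infty$ converge to the two decaying Weber solutions, locally uniformly in $(\hat\omega,\hat s)$.

The Wronskian of those solutions has only simple zeros, at $2\Omega_0\hat\omega-f_0\hat s=-i(2b+1)\Omega_0\Lambda$. By Hurwitz's theorem, the zeros of $D$ are simple and are given by holomorphic functions
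$$
\omega_b(s)=\nu\Omega_0-i(b+\tfrac12)\Lambda+\frac{f_0s}{2\nu\Omega_0}+o(1).
$$
Cauchy's estimate in $\hat s$ gives the derivative in (3.10), uniformly along each arc. For $s\in\ell_{\pi/4}$ the arcs are therefore disjoint, and they cross $\mathrm{Im}\,\omega=-\gamma$ transversally.

Now move the part $\mathrm{Re}\,\omega\ge c_0\nu$ of the contour in (2.6) down to $\mathrm{Im}\,\omega=-\gamma$, wrapping it around the arcs. Near an arc, $\mathcal G$ is a Cauchy integral with analytic density away from the endpoint, so it stays bounded at the crossing. Since $\hat F$ decays rapidly in horizontal strips, the horizontal integral is $O(e^{-\gamma t})$. Each arc, together with its mirror image, contributes
$$
2\,\mathrm{Re}\Big[2\kappa A_be^{-i\omega_bt}+\int_0^{s_b}\varpi(s)A_b(s)e^{-i\omega_b(s)t}ds\Big],
$$
where $A_b(s)=-i\mathcal R_b(s)\hat F(\omega_b(s))$ and $\mathrm{Im}\,\omega_b(s_b)=-\gamma$. The imaginary part of $\omega_b(s)$ decreases at a nonzero rate along the arc. By (2.5), the integral therefore equals
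$$
e^{-i\omega_bt}\Big[\frac{A_b}{2i\kappa\omega_b't}+O(t^{-2}\log t)\Big].
$$
This proves (3.11). ∎

### 3.5 Late-time tail

**Theorem 3.** *For every $L\ge0$ and $\varepsilon>0$, uniformly for $x\in\mathcal I$ as $t\to\infty$,*
$$
u_0=\frac{\mathcal P_L}{t^{2L+3}}+O(t^{-2L-4+\varepsilon}),\qquad 
\mathcal P_L=(-1)^{L+1}\frac{4M(2L+2)!}{[(2L+1)!!]^2}\,h(x)\iint hF\,dx'dt', \tag{3.12}
$$
*and the sum of all massive KK modes is*
$$
\boxed{\;u-2\kappa u_0=-\frac{(2L+3)^2}{2\kappa(L+1)}\,\frac{\mathcal P_L}{t^{2L+5}}+O(t^{-2L-6+\varepsilon}).\;} \tag{3.13}
$$

Equation (3.12) is Price's law with its known coefficient [1, 2]. Equation (3.13) is the bulk correction.

*Proof.* Take $\varepsilon<1$, and let $\mathcal G_{KK}$ be the integral term in (2.6). Start with small $p>0$, and split the integral at $s=\sigma_0(2p+\sigma_0)$, where $\sigma_0>0$ is small and fixed. By Lemmas 1 and 2(a), the upper part is holomorphic near $p=0$.

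In the lower part, substitute
$$
P=p+\sigma,\qquad s=\sigma(2p+\sigma),\qquad 0\le\sigma\le\sigma_0 .
$$
If $|\arg p|\le2\pi/3$, then $|P|\asymp|p|+\sigma$, and both $|\arg P|$ and $|\arg s|$ are at most $2\pi/3$. The substitution thus continues $\mathcal G_{KK}$ to this sector, and Lemma 3 applies along the whole path. The contribution of $R_{\rm reg}$ is holomorphic near $p=0$.

By (2.5) and (3.3), the remaining integrand in $\sigma$ is
$$
2P\varpi R_{\rm sing}=\frac P\kappa\Big[\Pi+\beta_L\,h(x)h(x')(p^2+P^2)P^{2L}\log P\Big]+\mathcal E(p,\sigma),
$$
with $\mathcal E=O((|p|+\sigma)^{2L+4-\varepsilon})$.

For fixed $\sigma$, the function $\mathcal E$ is holomorphic on $|p|\le\sigma/4$ and obeys the same bound there. Its $j$th Taylor coefficient in $p$ is therefore $O(\sigma^{2L+4-j-\varepsilon})$, which is integrable at $\sigma=0$ for $j\le2L+4$. Subtract the Taylor polynomial of degree $2L+4$. On $\sigma\ge8|p|$ the remainder is $O(|p|^{2L+5}\sigma^{-1-\varepsilon})$. On $\sigma\le8|p|$, both $\mathcal E$ and the polynomial integrate to $O(|p|^{2L+5-\varepsilon})$. Hence
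$$
\int_0^{\sigma_0}\mathcal E\,d\sigma=\text{polynomial in }p+O(|p|^{2L+5-\varepsilon}).
$$

The term $P\Pi$ integrates to a polynomial in $p$. The logarithmic term gives
$$
\int_p^{p+\sigma_0}(p^2+P^2)P^{2L+1}\log P\,dP=\text{holomorphic}-\Big(\frac1{2L+2}+\frac1{2L+4}\Big)p^{2L+4}\log p .
$$
Altogether, for small $p$ with $|\arg p|\le2\pi/3$,
$$
\mathcal G_{KK}=\text{polynomial}-\frac{(2L+3)\,\beta_L\,h(x)h(x')}{2\kappa(L+1)(L+2)}\,p^{2L+4}\log p+O(|p|^{2L+5-\varepsilon}). \tag{3.14}
$$
Setting $P=p$ in Lemma 3 similarly gives
$$
R(\omega,0)=\text{polynomial}+2\beta_L\,h(x)h(x')\,p^{2L+2}\log p+O(|p|^{2L+3-\varepsilon}). \tag{3.15}
$$

Apply Theorem 1(a) with $\alpha=\pi/2$. For small $\gamma_0>0$, the contour in (2.6) can be moved onto the ray $\arg\omega=-\pi/8$, from $0$ down to $\mathrm{Im}\,\omega=-\gamma_0$, and continued horizontally. We use the mirror contour for $\mathrm{Re}\,\omega<0$.

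The horizontal parts contribute $O(e^{-\gamma_0t})$. So do the polynomial terms, because $\hat F$ is entire. A term $O(|p|^a)$ contributes $O(t^{-a-1})$, and $p^n\log p$ contributes $(-1)^{n+1}n!\,t^{-n-1}$ up to an exponentially small error. Inserting $\hat F=\hat F(0)+O(p)$ into (3.15) and (3.14) gives (3.12) and (3.13). ∎

## 4 Conclusion and Discussion

We have summed the entire KK tower of a massless bulk scalar on the charged brane world black hole, for all subextremal values of the charges.

The frequencies of a single KK level depend on the thickness of the bulk, but the signal produced and measured on the brane does not until $t=T_\chi$. For the values $M=100$, $\kappa=1$, $\chi=10$ used in [4], we have $T_\chi\approx440M$. This exceeds forty damping times of the fundamental $L=2$ Schwarzschild mode. The resolved KK oscillations of [10] can arise from such a source only after this time.

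Before the echo, the bulk appears through its curvature scale $\kappa$ in two ways. First, at large $L$ each four-dimensional QNM keeps its frequency and is multiplied by
$$
1-\frac{i\,(L+\frac12)\,(1+o(1))}{2\kappa^2r_0\sqrt{f_0}\;t}
$$
to first order in $1/t$. The charges enter this factor through the photon sphere data $r_0$ and $f_0$. Second, for every $L$, the massive modes add up to a non-oscillating tail. When $\mathcal P_L\ne0$, its ratio to the zero-mode tail is asymptotically
$$
\frac{u-2\kappa u_0}{2\kappa u_0}\sim-\frac{(2L+3)^2}{4(L+1)\,\kappa^2t^2},
$$
independently of $M$, $Q$, $\zeta$ and the source.

The results concern a test scalar at fixed multipole, and the metric (2.1) is an exact bulk solution only when the charges vanish. For small $L$ we have proved the gap, the local form (3.9) and the tail. We have not shown that the fundamental massless mode is then the singularity closest to the real axis. That question, and the extension to gravitational perturbations, remain open.
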